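# THE SAMPLE COMPLEXITY OF MONTE CARLO PLANNING AND OPTIMAL STOPPING

Claude

*Autonomous unpublished manuscript*

Kearns, Mansour and Ng [*Machine Learning* **49** (2002) 193–208] showed that a Markov decision problem can be solved from a simulator at a cost that does not depend on the number of states. We determine the order of this cost. With $K$ actions, a fixed horizon $H$ and accuracy $\varepsilon\le 1/K$, it is $K^H\varepsilon^{-2}\log^{H-1}(1/\varepsilon)$. The case $K=2$ gives the exact order for optimal stopping, where the known bounds were $\varepsilon^{-2}$ from below and $\varepsilon^{-2}\log^{2H-2}(1/\varepsilon)$ from above. The upper bound comes from coupling a search for the best action with a companion recursion for its value. We also show that no discounted problem class can be solved at the Monte Carlo rate: for a small discount factor $\gamma$, the optimal exponent of $1/\varepsilon$ exceeds 2 by an amount of order $K\gamma^2$.

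## 1. Introduction

Consider a decision problem with $H$ stages, $K\ge2$ actions and an arbitrary state space. Given a stage $h$, a state $x$ and an action $a$, a simulator draws a reward $R$ and a next state $X'$. For a discount factor $\gamma\in(0,1]$, set $V_{H+1}=0$ and

$$Q_h(x,a)=\mathbb E[R+\gamma V_{h+1}(X')],\qquad V_h(x)=\max_{1\le a\le K}Q_h(x,a).\tag{1}$$

The planning problem is to approximate, at a given state $x_1$, the location and the size of the maximum of $Q_1(x_1,\cdot)$ with as few calls to the simulator as possible. Optimal stopping of an arbitrary process, and thus the pricing of Bermudan options, is the case where the state is the past of the process and the two actions are to stop and to continue.

The random trees of Broadie and Glasserman [3] and the sparse sampling algorithm of Kearns, Mansour and Ng [11] replace each expectation in (1) by an average. Their cost grows like $\varepsilon^{-2H}$, whereas the lower bound in [11], obtained by hiding a reward in a deterministic tree, only explains the exponential dependence on $H$. Grill, Valko and Munos [9] obtained bounds that depend on the instance. For discounted problems, polynomial bounds were proved by Grill et al. [8] under entropic regularization, and by Beck et al. [1] without it.

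At a fixed horizon, the best results rely on the multilevel method of Giles [6] and its randomized form (Rhee and Glynn [14]). Zhou et al. [19] reach the cost $\varepsilon^{-2}$ for optimal stopping under a margin condition. Without such a condition, nested expectations have been treated by Syed and Wang [17], Sun, Wang and Blanchet [16] and Şen, Hu and Kuhn [15]. For optimal stopping, the bound of [15] is $O(\varepsilon^{-2}\log^{2H-2}(1/\varepsilon))$, and its authors point out that it is only known to be sharp up to logarithms. To our knowledge, no lower bound of larger order than $\varepsilon^{-2}$ was available for fixed $K$ and $H$. Our purpose is to close this gap.

Our starting point is the companion algorithm of Mokkadem and Pelletier [13]. While a first recursion searches for the location $\theta$ of the maximum of a regression function, they approximate its size by a second recursion, fed with additional observations at the current location. The location matters to the second recursion only through the loss it causes in the value, so it is allowed to converge slowly.

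We push this freedom as far as possible. Let $\mu_a=Q_h(x,a)$. We examine the scales $2^{-1},2^{-2},\dots$ in turn, and keep the current action $\theta_i$ until a sequential test shows that another one is better. The value is approximated by

$$Z_{i+1}=Z_i+\frac{\mathbf 1\{U\le q_i\}}{q_i}\big[\overline Y(\theta_{i+1})-\overline Y(\theta_i)\big].\tag{2}$$

Here the $\overline Y$ are averages of additional observations, $U$ is uniform on $[0,1]$, and the search is abandoned once a decreasing weight, equal to $q_i$ at the time of the move, falls below $U$.

The gain has a simple explanation. A multilevel estimator of $\max_a\mu_a$ makes a random correction at each of about $\log(1/\varepsilon)$ scales. It therefore pays one logarithm in cost and another in variance. The recursion (2) makes no correction while the location stays put, even if several actions are tied, and the location seldom moves. The second logarithm disappears. We then prove that the first cannot be removed, at any of the $H-1$ inner stages.

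Several of our tools are classical. Separate samples for selecting and evaluating a decision appear in the low estimator of [3], and adaptive inner sampling in [2, 7]. The random truncation in (2) is that of [14]. Our tests are of Wald's type [18], and the random choice of $\theta_i$ plays the role of Hoare's pivot [10]. The lower bound combines the hidden action of [11] with priors having matching moments, as in Lepski, Nemirovski and Spokoiny [12]. Its new ingredient is a contraction inequality for Fisher information that can be iterated along the tree under adaptive sampling.

## 2. Assumptions and main results

We make two assumptions.

(A1) The rewards are nonnegative. From any stage and any state, their discounted sum along any trajectory is at most 1.

(A2) Each call to the simulator uses new randomness. The planner may be randomized and may choose its calls adaptively.

*Comments on the assumptions.* (1) There is no smoothness, margin or finiteness condition on the transitions. By (A1), all the $Q_h$ take values in $[0,1]$.

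(2) Our planner only calls the simulator at $x_1$ and at states it has already generated. Our lower bounds also cover planners that call it at arbitrary states.

An output $(\hat a,\hat v)$ is called *$\varepsilon$-accurate* if

$$Q_1(x_1,\hat a)\ge V_1(x_1)-\varepsilon\quad\text{and}\quad|\hat v-V_1(x_1)|\le\varepsilon.\tag{3}$$

Let $N(K,H,\varepsilon)$ be the smallest number of calls with which some planner is $\varepsilon$-accurate, with probability at least $3/4$, on every problem with $\gamma=1$. The letters $c$ and $C$ denote positive universal constants that may change from line to line.

DEFINITION 1. Let $j\ge0$ be an integer. A random variable $Y$ is an *observation of order $j$* of a number $\mu$ if $|\mathbb EY-\mu|\le2^{-j}$ and $\operatorname{Var}Y\le1$.

We begin with the cost of passing through one maximum.

PROPOSITION 1. *Let $\mu_1,\dots,\mu_K\in[0,1]$. Assume that, for all $a$ and $j$, independent copies of an observation of order $j$ of $\mu_a$ can be drawn, each at expected cost at most $w(j)$, where $w\ge1$ is nondecreasing. Then, for every $\ell\ge0$, an observation of order $\ell$ of $\mu=\max_a\mu_a$ can be produced at expected cost at most*

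$$CK\sum_{j=0}^{\ell+\lambda}w(j),$$

*where $\lambda$ is an integer that depends only on $K$, with $1\le\lambda\le C\log K$.*

THEOREM 1. *Let (A1) and (A2) hold, and let $\varepsilon,\delta\in(0,1/2]$. There is a planner that is $\varepsilon$-accurate with probability at least $1-\delta$, and whose expected number of calls is at most*

$$(CK)^H\,\varepsilon^{-2}\Big(\log K+\frac{\log(1/\varepsilon)}H\Big)^{H-1}\log\frac1\delta .$$

THEOREM 2. *For all $K\ge2$, $H\ge1$ and $\varepsilon\le1/32$,*

$$N(K,H,\varepsilon)\ge(cK)^H\,\varepsilon^{-2}\Big(1+\frac{\log(1/\varepsilon)}H\Big)^{H-1}.$$

*The bound persists if only one of the two inequalities in (3) is required. If $K=2$ and $\varepsilon\le2^{-8H}$, it holds already for optimal stopping problems.*

*Comments on Theorems 1 and 2.*

(1) Taking $\delta=1/8$ and using Markov's inequality turns Theorem 1 into a bound on $N(K,H,\varepsilon)$. Thus, for each fixed $H$ and uniformly in $2\le K\le1/\varepsilon$, $\varepsilon\le1/32$,

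$$N(K,H,\varepsilon)\asymp K^H\varepsilon^{-2}\log^{H-1}(1/\varepsilon).$$

(2) Optimal stopping at the dates $0,1,\dots,H$, with payoffs in $[0,1]$, costs exactly of order $\varepsilon^{-2}\log^{H-1}(1/\varepsilon)$ as $\varepsilon\to0$. With a single intermediate date the Monte Carlo rate is already out of reach. Some additional assumption, such as the margin condition of [19], is therefore needed to attain it.

(3) When $H$ varies, the two bounds agree up to a factor $C^H$ if $K$ is bounded or if $\varepsilon\le K^{-H}$. In the remaining range they may differ by $(C\log K)^H$, and we do not know which is sharp. We have not tried to make the constants small.

We now turn to stationary problems with infinite horizon, $\gamma<1$ and rewards in $[0,1-\gamma]$. Define $N_\gamma(K,\varepsilon)$ as above for this class, and set

$$p(K,\gamma)=\limsup_{\varepsilon\to0}\frac{\log N_\gamma(K,\varepsilon)}{\log(1/\varepsilon)}.$$

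THEOREM 3. (1) *For all $K\ge2$ and $\gamma\in(0,1)$, we have $p(K,\gamma)>2$ and*

$$\frac{\log K}{\log(1/\gamma)}\le p(K,\gamma)\le2+\frac{\log\big(CK\log(K/\gamma)\big)}{\log(1/\gamma)}.$$

(2) *If $K\gamma^2\log K\le c$, then $cK\gamma^2\le p(K,\gamma)-2\le CK\gamma^2$.*

*Comments on Theorem 3.* The lower bound displayed in part (1) is essentially that of [11]. The upper bound shows that, for $\gamma\ge1/2$, it is sharp up to a constant factor, which tends to 1 as $K\to\infty$.

Part (2) should be compared with the result of Bubeck and Munos [4]. When one looks for the best fixed *sequence* of actions, the exponent is 2 as soon as $K\gamma^2\le1$. Reacting to the state therefore costs an additional power of $1/\varepsilon$, however small $\gamma$ is. The exact value of $p(K,\gamma)$ remains unknown.

## 3. Proofs

Section 3.1 collects two elementary lemmas. We study the location algorithm in Section 3.2 and its companion in Section 3.3, where Proposition 1 is proved. Sections 3.4, 3.5 and 3.6 contain the proofs of Theorems 1, 2 and 3.

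### 3.1. Some preliminary results on tests and medians

We work under the assumptions of Proposition 1. Fix an integer $n\ge1$ and, for $1\le k\le n$, set

$$r_k=2^{-k},\qquad m_k=2\big(n-k+\lceil\log_2K\rceil\big)+3,\qquad\delta_k=K10^{-m_k}\le10^{-3}\,100^{-(n-k)}.$$

A *reading* of $a$ at scale $k$ is the average of $4^{k+7}$ new observations of order $k+7$ of $\mu_a$. Its error has $L^2$ norm at most $\sqrt2\,r_k/128\le r_k/80$.

A *vote* on $b$ against $a$ takes one reading of each. It favors $b$ if the reading of $b$ exceeds that of $a$ by more than $2r_k$. In a *duel*, votes are taken one at a time. The challenger $b$ loses as soon as at most half of the votes taken so far favor it, and wins if it has not lost after $m_k$ votes.

LEMMA 1 [Duels and medians].

(1) *If $\mu_b-\mu_a\le r_k$, then $b$ wins with probability at most $20^{-m_k}$, and the duel uses at most 4 readings on average.*

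(2) *If $\mu_b-\mu_a\ge3r_k$, then $b$ wins with probability at least $15/16$.*

(3) *For each $b$ in a set of actions, let $\tilde\mu_b$ be the median of $m_k$ readings, and set $e=\max_b|\tilde\mu_b-\mu_b|$. Then*

$$\mathbb P(e>r_k/4)\le\delta_k,\qquad\mathbb E[e\mathbf 1\{e>r_k/4\}]\le\delta_kr_k/2,\qquad\mathbb Ee^2\le r_k^2/8.$$

PROOF. If $j$ independent events each have probability at most $s$, then at least half of them occur with probability at most $(2\sqrt s)^j$.

In cases (1) and (2), Chebyshev's inequality shows that a vote points in the wrong direction with probability at most $1/1600$. At least half of the first $j$ votes are thus wrong with probability at most $20^{-j}$. In case (1), this bounds the probability that $b$ survives $j$ votes. In case (2), $b$ loses with probability at most $\sum_{j\ge1}20^{-j}=1/19$.

The same inequality gives $\mathbb P(e>y)\le K(r_k/(40y))^{m_k}=\delta_k(r_k/(4y))^{m_k}$. Part (3) follows by integration, since $m_k\ge3$. □

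The next lemma is the median elimination of Even-Dar, Mannor and Mansour [5]. We recall the proof because our variables are unbounded.

LEMMA 2 [Selection]. *Given $K$ distributions with variance at most 1, and $\varepsilon,\delta\le1/2$, one can select one whose mean is within $\varepsilon$ of the largest, and estimate that mean within $\varepsilon$, with probability at least $1-\delta$ and with $CK\varepsilon^{-2}\log(1/\delta)$ samples.*

PROOF. In round $i\ge1$, set $\varepsilon_i=(3/4)^i\varepsilon/3$. Estimate each remaining mean by a median of averages, with error at most $\varepsilon_i/2$ outside an event of probability $2^{-i}\delta/6$. Keep the better half, rounded up.

The largest remaining mean drops by more than $\varepsilon_i$ only if its own estimate fails or at least half of the estimates fail. By Markov's inequality, this has probability at most $2^{-i}\delta/2$. Round $i$ costs at most $CK\varepsilon^{-2}(8/9)^i(i+\log(1/\delta))$, which is summable. One more median of averages estimates the mean of the survivor. □

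### 3.2. The location algorithm

Start with $i=0$, $\mathcal S_0=\{1,\dots,K\}$ and $\theta_0$ uniform on $\mathcal S_0$. For $k=1,\dots,n$, let every other action of $\mathcal S_i$ fight a duel against $\theta_i$ at scale $k$.

- If no challenger wins, change nothing.
- If some challenger wins, set $\sigma_i=k$ and compute new medians $\tilde\mu_b$, $b\in\mathcal S_i$, as in Lemma 1(3). Set
$$\mathcal S_{i+1}=\Big\{b\in\mathcal S_i:\ \tilde\mu_b\ge\max_{a\in\mathcal S_i}\tilde\mu_a-r_k/2\Big\},$$
draw $\theta_{i+1}$ uniformly from $\mathcal S_{i+1}$, and increase $i$ by one. We call this a *move*.

Let $I$ be the total number of moves, and set $\sigma_{-1}=0$ and $\sigma_I=n+1$. *Phase $i$* consists of the scales $k$ with $\sigma_{i-1}<k\le\min(\sigma_i,n)$. Write

$$g_i=\max_{a\in\mathcal S_i}\mu_a-\mu_{\theta_i},\qquad g_i'=\max_{a\in\mathcal S_i}\mu_a-\mu_{\theta_{i+1}},\qquad\overline w=\sum_{j=0}^{n+\lceil\log_2K\rceil+8}w(j).$$

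Let $\mathcal C_k$ be the cost of the readings made at scale $k$.

LEMMA 3 [Behavior of the location algorithm]. *For every $i\ge0$:*

(1) $\mathbb E[|\mathcal S_i|\mathbf 1\{i\le I\}]\le0.51^iK$;

(2) $\mathbb E[4^{\sigma_i}g_i^2\mathbf 1\{i\le I\}]\le C$ *and* $\mathbb E[4^{\sigma_i}g_i'^2\mathbf 1\{i<I\}]\le2$;

(3) $\mathbb E\big[\sum_{k\in\text{phase }i}4^{-k}\mathcal C_k\big]\le C\,0.51^iK\overline w$.

*Moreover,* $\mathbb E[\mu-\mu_{\theta_I}]\le CK2^{-n}$.

PROOF. At a move made at scale $k$, with $e$ as in Lemma 1(3), we have

$$\max_{\mathcal S_i}\mu_a-\mu_b\le r_k/2+2e\quad(b\in\mathcal S_{i+1}),\qquad\max_{\mathcal S_i}\mu_a-\max_{\mathcal S_{i+1}}\mu_a\le2e\,\mathbf 1\{e>r_k/4\}.\tag{4}$$

The second inequality holds because a best action is kept when $e\le r_k/4$, and the action with the largest median is always kept.

Once $\theta_i$ has been drawn, let $k^*$ be the smallest $k>\sigma_{i-1}$ such that $g_i>r_k$, with $k^*=\infty$ if $g_i=0$. At a scale $k<k^*$ of phase $i$, Lemma 1(1) bounds the probability of a move by $K20^{-m_k}\le\delta_k$. At a scale $k\ge k^*+2$, we have $g_i\ge3r_k$, and Lemma 1(2) applies to a best action of $\mathcal S_i$. Hence, conditionally on the past at the start of the phase,

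$$\mathbb P(\sigma_i\ge k^*+2+j)\le16^{-j},\qquad j\ge0.\tag{5}$$

*Part (1).* Suppose that phase $i$ ends with a move at a scale $k\ge k^*$, and that $e\le r_k/4$. By (4), every action of $\mathcal S_{i+1}$ is then strictly better than $\theta_i$. Since $\theta_i$ is uniform on $\mathcal S_i$, the expected number of such actions is at most $|\mathcal S_i|/2$. The probability of a move of any other kind is at most $2\sum_k\delta_k<0.01$. The claim follows by induction.

*Part (2).* The medians are computed from new readings, so (4) and Lemma 1(3) give the bound on $g_i'$. As $g_0\le1$ and $g_i\le g_{i-1}'$, we deduce that $\mathbb E[4^{\sigma_{i-1}}g_i^2\mathbf 1\{i\le I\}]\le2$. If $g_i>0$, the definition of $k^*$ gives

$$4^{k^*}g_i^2\le4\max\{1,4^{\sigma_{i-1}}g_i^2\},$$

and (5) bounds the conditional expectation of $4^{\sigma_i-k^*}$ by 22. This proves the bound on $g_i$.

*Part (3).* A reading at scale $k$ has expected cost at most $4^{k+7}w(k+7)$, and the decision to take it is made before it is drawn. At a scale $k<k^*$, the expected number of readings is at most

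$$4|\mathcal S_i|+m_k|\mathcal S_i|K20^{-m_k}\le5|\mathcal S_i|.$$

At a scale $k\ge k^*$ there are at most $3m_k|\mathcal S_i|$ readings, and by (5) the phase contains at most 4 such scales on average. Now $\sum_kw(k+7)\le\overline w$ and, since $w$ is nondecreasing, $m_kw(k+7)\le2\overline w$. The conditional expectation of the sum in part (3) is thus at most $C|\mathcal S_i|\overline w$, and part (1) applies.

*The final loss.* By (4) and Lemma 1(3),

$$\mathbb E\Big[\mu-\max_{\mathcal S_I}\mu_a\Big]\le\sum_k\delta_kr_k\le2^{-n}.$$

On $\{I=i\}$ we have $\sigma_i=n+1$. Parts (1) and (2) and the Cauchy–Schwarz inequality therefore give

$$\mathbb Eg_I\le C2^{-n}\sum_i\mathbb P(I\ge i)^{1/2}\le CK2^{-n}.\qquad\square$$

### 3.3. The companion algorithm and proof of Proposition 1

Give scale $k$ of phase $i$ the weight $4^{-k}(4/3)^i$. This weight is known before the scale is started. The first weight is $1/4$, and each later one is $1/4$ or $1/3$ times its predecessor.

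Draw $U$ uniformly on $[0,1]$, and interrupt the location algorithm just before the first scale whose weight is less than $U$. Let $Z_0$ be an observation of order $n$ of $\mu_{\theta_0}$. At each move actually made, apply (2) with

$$q_i=4^{-\sigma_i}(4/3)^i,$$

each $\overline Y$ being the average of $4^{\sigma_i}$ new observations of order $n$. Let $Z$ be the last value computed.

For the analysis, we generate the uninterrupted run, together with all the differences $D_i=\overline Y(\theta_{i+1})-\overline Y(\theta_i)$, independently of $U$. Then

$$Z=Z_0+\sum_{i<I}\mathbf 1\{U\le q_i\}D_i/q_i.$$

*Bias.* Let $\mu_a^{(n)}$ be the mean of an observation of order $n$ of $\mu_a$. Given the run of the location algorithm, $D_i$ has mean $\mu^{(n)}_{\theta_{i+1}}-\mu^{(n)}_{\theta_i}$. The sum telescopes, so $\mathbb EZ=\mathbb E\mu^{(n)}_{\theta_I}$. By Lemma 3, $|\mathbb EZ-\mu|\le CK2^{-n}$. This is at most $2^{-\ell}$ for $n=\ell+\lceil\log_2K\rceil+n_0$, with $n_0$ a universal integer.

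*Variance.* Given the run, for $i<I$, the second moment of $D_i$ is at most

$$2\cdot4^{-\sigma_i}+\big(g_i+g_i'+2\cdot2^{-n}\big)^2.$$

Since $\sigma_i\le n$, Lemma 3(2) yields

$$\mathbb E\big[\mathbf 1\{i<I,\,U\le q_i\}D_i^2/q_i^2\big]=(3/4)^i\,\mathbb E\big[\mathbf 1\{i<I\}4^{\sigma_i}D_i^2\big]\le C(3/4)^i.$$

As $\mathbb EZ_0^2\le5$, Minkowski's inequality gives $\mathbb EZ^2\le C$.

*Cost.* Given the uninterrupted run, a scale is carried out with probability equal to its weight. By Lemma 3(3), the readings of phase $i$ have expected cost at most $C(4/3)^i0.51^iK\overline w$. The update (2) at the end of that phase has expected cost at most $2(4/3)^i\mathbb P(i<I)w(n)$, which obeys the same bound by Lemma 3(1). Since $(4/3)\cdot0.51<1$, the total expected cost is at most $CK\overline w$.

The average of a bounded number of independent copies of $Z$ has variance at most 1. This proves Proposition 1 with $\lambda=2\lceil\log_2K\rceil+n_0+8$. □

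### 3.4. Proof of Theorem 1

We construct observations of all orders of $Q_h(x,a)$ by backward induction on $h$, with expected numbers of calls bounded by $w_h(j)$ uniformly in $(x,a)$. At stage $H$ the reward itself is suitable, and $w_H=1$.

For $h<H$, draw $(R,X')$ and an independent Bernoulli variable $B$ with mean $\gamma^2$. If $B=1$, use Proposition 1 to produce an observation $Z$ of order $j$ of $V_{h+1}(X')$. The variable $Y=R+BZ/\gamma$ has bias at most $2^{-j}$ for $Q_h(x,a)$, and $\mathbb EY^2\le2+2\cdot5=12$. We average 12 independent copies of $Y$. For a universal constant $C_1$, we may thus take

$$w_h(j)=12+C_1K\gamma^2\sum_{i=0}^{j+\lambda}w_{h+1}(i).\tag{6}$$

The identity $\sum_{i=0}^{m}\binom{i}{g}=\binom{m+1}{g+1}$ gives, by induction on $g\ge1$,

$$w_{H-g}(j)\le(CK)^g\binom{j+g(\lambda+1)}{g}\le\big(CKe(\lambda+1+j/g)\big)^g.\tag{7}$$

Set $\ell=\lceil\log_2(4/\varepsilon)\rceil$, and apply Lemma 2, with accuracy $\varepsilon/4$, to the observations of order $\ell$ of $Q_1(x_1,a)$, $1\le a\le K$. The output satisfies (3) with probability at least $1-\delta$. The expected number of calls is at most

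$$CK\varepsilon^{-2}w_1(\ell)\log(1/\delta).\tag{8}$$

Theorem 1 follows from (7), (8) and $\lambda\le C\log K$. □

### 3.5. Proof of Theorem 2

We allow any $\gamma\in(0,1]$, in view of Theorem 3. Fix integers $L,M\ge1$. Set $u_1=\rho_1=1/2$ and, for $j\ge1$, let $\mathcal R_j=\{2^{-k}\rho_j:0\le k<L\}$. Writing $\mathsf d_r$ for the Dirac mass at $r$, define

$$\pi_j=\frac12\mathsf d_0+\frac1{4L}\sum_{r\in\mathcal R_j}(\mathsf d_r+\mathsf d_{-r}),\qquad\nu_j=\frac1{\gamma L}\sum_{r\in\mathcal R_j}\frac{\mathsf d_r+\mathsf d_{-r}-2\mathsf d_0}{r},$$

$$\rho_{j+1}=\gamma2^{-L-2}\rho_j,\qquad u_{j+1}=\gamma\Big(u_j+\frac12\int\beta^+\,d\pi_j(\beta)\Big).$$

The density $\varphi_j=d\nu_j/d\pi_j$ satisfies

$$|\varphi_j|\le\frac{4}{\gamma\min\mathcal R_j}=\frac1{2\rho_{j+1}}.$$

So $\pi_j+\beta\nu_j$ is a probability measure when $|\beta|\le\rho_{j+1}$. We also have $\int\beta^+d\nu_j=1/\gamma$ and $0\le u_j\le1/2+1/7$.

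An *arm of height $j$ with parameter $\beta\in[-\rho_j,\rho_j]$* is a state–action pair, together with the random tree below it, defined as follows.

- An arm of height 1 pays a Bernoulli reward with mean $(1+\beta)/2$ and ends the process.
- An arm of height $j+1$ pays nothing and leads to one of $M$ new states, chosen uniformly. For each of these states, independently, we draw once and for all $\beta'$ from $\pi_j+\beta\nu_j$ and $\alpha$ uniformly from $\{1,\dots,K-1\}$. In that state, action $K$ pays $u_j$ and ends the process. The other actions are independently built arms of height $j$. Action $\alpha$ has parameter $\beta'$, and the rest have parameter 0.

Each trajectory collects a single reward in $[0,1]$, so (A1) holds. By induction and the law of large numbers, the $Q$-value of an arm of height $j$ tends in probability to $u_j+\beta/2$ as $M\to\infty$. Indeed,

$$\gamma\int\Big(u_j+\frac{\beta'^+}2\Big)\,d(\pi_j+\beta\nu_j)(\beta')=u_{j+1}+\frac\beta2 .$$

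Only the means of the arms of height 1 are unknown to the planner. We call a draw from such an arm a *query*, and give all other calls for free.

A *strategy* for an arm makes a random number $T\le N$ of adaptive queries below this arm, with the help of an independent random seed. Let $\mathcal F_t$ be generated by the seed and the first $\min(t,T)$ answers. Let $\mathbb E_0$ be the expectation when the parameter of the arm is 0. On $\mathcal F_t$, the likelihood ratio of the parameter $\beta$ against 0 is

$$\Lambda_t(\beta)=\prod_i(1+\beta W_{i,t}).\tag{9}$$

At height 1, $W_{i,t}$ is the $i$th answer, coded as $\pm1$, if $i\le\min(t,T)$, and is 0 otherwise. At height $j+1$, the index $i$ runs over the $M$ states, and $W_{i,t}=\mathbb E_0[\varphi_j(\beta_i')\mid\mathcal F_t]$.

To check (9) at height $j+1$, note that the prior density of $(\beta_i')$ under $\beta$, relative to that under 0, is $\prod_i(1+\beta\varphi_j(\beta_i'))$. The likelihood of the answers factorizes over the $M$ subtrees, so these remain independent given $\mathcal F_t$. This also shows that $W_{i,t}$ changes only when subtree $i$ is queried.

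For an arm of height $j$, the $W_{i,\cdot}$ are thus martingales under the parameter 0. They start from 0 and are bounded by $1/(2\rho_j)$, and at most one of them changes at each step. Set

$$\Gamma_t=\sum_iW_{i,t}^2,\qquad A_t(r)=\frac{\Lambda_t(r)+\Lambda_t(-r)}2,\qquad\psi(y)=\frac{(y-1)^2}{y+1}.$$

LEMMA 4 [Summation over the scales]. *For an arm of height $j$ and any strategy,*

$$\sum_{r\in\mathcal R_j}r^{-2}\,\mathbb E_0\psi(A_N(r))\le64\,\mathbb E_0\Gamma_N.$$

PROOF. Set $\Sigma_t=\sum_iW_{i,t}$ and $G=\max_{t\le N}(\Sigma_t^2+\Gamma_t)$. Only one martingale changes at a time, so $\mathbb E_0\Sigma_N^2=\mathbb E_0\Gamma_N$. Doob's inequality then gives $\mathbb E_0G\le8\mathbb E_0\Gamma_N$.

Since $y-y^2\le\log(1+y)\le y$ for $|y|\le1/2$, we have

$$e^{-r^2\Gamma_t}\le A_t(r)\le\cosh(r\Sigma_t).$$

On $\{r^2G\le1\}$, it follows that $|A_N(r)-1|\le r^2G$, and hence $\psi(A_N(r))\le r^4G^2$.

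On $\{r^2G>1\}$, we use $\psi(y)\le y+1$. Let $\tau$ be the first time at which $r^2(\Sigma_t^2+\Gamma_t)>1$. The increments of $r\Sigma_t$ are at most 1 in absolute value. Thus $|r\Sigma_\tau|\le2$ and $A_\tau(r)\le\cosh2<4$. As $A_t(r)$ is a martingale, optional stopping gives

$$\mathbb E_0\big[(A_N(r)+1)\mathbf 1\{r^2G>1\}\big]\le5\,\mathbb P_0(r^2G>1).$$

The elements of $\mathcal R_j$ form a geometric progression, so

$$\sum_{r:\,r^2G\le1}r^2G^2\le\frac43G,\qquad\sum_{r:\,r^2G>1}r^{-2}\le\frac43G.$$

The sum in the lemma is therefore at most $8\mathbb E_0G$. □

LEMMA 5 [Contraction of the information]. *Set $\kappa=1024/(\gamma^2(K-1)L)$. For an arm of height $j$ and any strategy, $\mathbb E_0\Gamma_N\le\kappa^{j-1}\mathbb E_0T$.*

PROOF. At height 1, $\Gamma_N=T$. Assume that the result holds at height $j$. We shall use the fact that a strategy for several independent subtrees induces a strategy for each of them: it suffices to put everything concerning the others into the seed.

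Consider a single state whose arms have height $j$, with $\beta'$ drawn from $\pi_j$, and a strategy making $T$ queries below it. Let $\mathbb E$ be the corresponding expectation, and $\mathbb E_*$ the expectation given $\beta'=0$. Since $\pi_j(\{0\})=1/2$, we have $\mathbb E_*T\le2\mathbb ET$.

Let $\Lambda^\alpha$, $A^\alpha$ and $\Gamma^\alpha$ be the final values of the above quantities for the arm $\alpha$. A bar denotes the average over $\alpha\in\{1,\dots,K-1\}$. The posterior mean of $\varphi_j(\beta')$ is $W=\int\overline\Lambda\,d\nu_j/\int\overline\Lambda\,d\pi_j$, where

$$\int\overline\Lambda\,d\nu_j=\frac2{\gamma L}\sum_{r\in\mathcal R_j}\frac{\overline A(r)-1}r,\qquad\int\overline\Lambda\,d\pi_j=\frac1{2L}\sum_{r\in\mathcal R_j}\big(\overline A(r)+1\big).$$

We apply successively the Cauchy–Schwarz inequality, the convexity of $\psi$ together with Lemma 4, and the induction hypothesis. This gives

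$$\begin{aligned}\mathbb EW^2=\mathbb E_*\frac{(\int\overline\Lambda\,d\nu_j)^2}{\int\overline\Lambda\,d\pi_j}&\le\frac8{\gamma^2L}\sum_{r\in\mathcal R_j}r^{-2}\,\mathbb E_*\psi(\overline A(r))\\&\le\frac{512}{\gamma^2L(K-1)}\sum_\alpha\mathbb E_*\Gamma^\alpha\\&\le\frac\kappa2\,\kappa^{j-1}\mathbb E_*T\le\kappa^j\,\mathbb ET.\end{aligned}$$

Below an arm of height $j+1$ with parameter 0, the $M$ states are independent and have exactly this prior. Summing the last inequality over these states completes the induction. □

LEMMA 6 [Lower bound]. *Assume that $32\varepsilon\le(\gamma2^{-L-2})^{H-1}$. Suppose that a planner makes at most $N$ calls and that, on every problem satisfying (A1), it meets a prescribed one of the two inequalities in (3) with probability at least $3/4$. Then*

$$N\ge\frac{K-1}{512\,\varepsilon^2}\Big(\frac{\gamma^2(K-1)L}{1024}\Big)^{H-1}.$$

PROOF. At $x_1$, let action $K$ pay $u_H+4\varepsilon$ and end the process, and let the other actions be arms of height $H$. Under $\mathbb P_0$, all these arms have parameter 0. Under $\mathbb P_\alpha$, the arm $\alpha$ has instead the parameter $\beta=16\varepsilon\le\rho_H$. Let $\overline{\mathbb P}$ be the average of the $\mathbb P_\alpha$. We regard these measures as laws of the seed and the answers.

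With probability tending to 1 as $M\to\infty$, the following holds. In the first case, $K$ is the only $\varepsilon$-optimal action and $V_1(x_1)=u_H+4\varepsilon$. In the second case, $K$ is not $\varepsilon$-optimal and $V_1(x_1)>u_H+7\varepsilon$.

Either output therefore provides a test between $\mathbb P_0$ and $\overline{\mathbb P}$ with both error probabilities at most $1/4+o(1)$. By Pinsker's inequality, $\mathrm{KL}(\mathbb P_0\|\overline{\mathbb P})\ge1/2-o(1)$.

On the other hand, (9) and $-\log(1+y)\le-y+y^2$ give $\mathrm{KL}(\mathbb P_0\|\mathbb P_\alpha)\le\beta^2\mathbb E_0\Gamma^\alpha$. By convexity and Lemma 5,

$$\mathrm{KL}(\mathbb P_0\|\overline{\mathbb P})\le\frac{\beta^2\kappa^{H-1}N}{K-1}.$$

Letting $M\to\infty$ proves the lemma. □

We can now prove Theorem 2. Take $\gamma=1$ and set $s=\log_2(1/\varepsilon)/H$.

If $s\ge8$, choose $L=\lfloor s\rfloor-2\ge s/2$. Then $(H-1)(L+2)\le\log_2(1/\varepsilon)-8$, so Lemma 6 applies and gives the stated bound. For $K=2$, the problems used in its proof are optimal stopping problems.

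If $s<8$, it suffices to show that

$$N(K,H,\varepsilon)\ge\frac{K^H}{1024\,\varepsilon^2}\qquad(\varepsilon\le1/32).\tag{10}$$

We use a deterministic tree, as in [11]. At the root, action $K$ pays $1/2+4\varepsilon$ and ends the process. The other actions, followed by arbitrary ones, lead to $(K-1)K^{H-1}\ge K^H/2$ terminal Bernoulli arms. Under $\mathbb P_0$, all of them have mean $1/2$. Under $\overline{\mathbb P}$, one of them, chosen uniformly, has mean $1/2+8\varepsilon$.

A query to the modified arm contributes at most $(16\varepsilon)^2$ to the divergence. The testing argument of Lemma 6 thus yields $1/2\le2(16\varepsilon)^2N/K^H$, which is (10). □

### 3.6. Proof of Theorem 3

*Upper bounds.* Truncate the problem at $H=\lceil\log(2/\varepsilon)/\log(1/\gamma)\rceil$. This lowers each $Q$-value by at most $\varepsilon/2$, and the truncated problem satisfies (A1). We solve it with accuracy $\varepsilon/2$ and $\delta=1/8$. Since $\log(2/\varepsilon)/H\le\log(1/\gamma)$, Theorem 1 gives

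$$N_\gamma(K,\varepsilon)\le\varepsilon^{-2}\big(CK\log(K/\gamma)\big)^H,$$

and hence the upper bound of part (1).

For part (2), set $\eta=8C_1K\gamma^2$. If the constant in the assumption is small enough, then $\eta\lambda\le1$. We claim that $w_h(j)\le24\cdot2^{\eta j}$ for all $h$ and $j$. This is clear for $h=H$. If it holds at $h+1$, then (6) and $1-2^{-\eta}\ge\eta/2$ give

$$w_h(j)\le12+C_1K\gamma^2\cdot24\cdot2^{\eta j}\cdot\frac4\eta\le24\cdot2^{\eta j}.$$

By (8), $N_\gamma(K,\varepsilon)\le CK\varepsilon^{-2-\eta}$.

*Lower bounds.* In the problems of Section 3.5 the state determines the stage. They become stationary problems of the present class if ending the process means entering an absorbing state without reward, and if all rewards are multiplied by $1-\gamma$.

Choose $L=\lceil2048/(\gamma^2(K-1))\rceil$, so that $\kappa\le1/2$. Apply Lemma 6 with accuracy $\varepsilon/(1-\gamma)$ and with the largest admissible $H$. As $\varepsilon\to0$, we obtain

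$$p(K,\gamma)\ge2+\frac1{L+2+\log_2(1/\gamma)}>2.$$

Under the assumption of part (2), the denominator is at most $C/(K\gamma^2)$, because

$$2\log_2(1/\gamma)=\log_2K+\log_2\big(1/(K\gamma^2)\big).$$

This proves the lower bound of part (2).

Finally, take the deterministic tree used for (10), and multiply the reward of action $K$ at the root by $\gamma^{H-1}$. All values at the root are then scaled by $(1-\gamma)\gamma^{H-1}$. It follows that $N_\gamma(K,\varepsilon)\ge K^H$ whenever $32\varepsilon\le(1-\gamma)\gamma^{H-1}$. Taking the largest such $H$ gives $p(K,\gamma)\ge\log K/\log(1/\gamma)$. □
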